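# Factored low-rank recovery has a benign landscape at the convex sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares over $UV^\top$ with weight decay and no other regularizer, that is, the factored matrix LASSO. For matrix completion, we prove that the landscape is benign at the information-theoretically optimal sample size $n\asymp\mu r_*d\log d$, with no dependence on the condition number, once the search rank is a constant multiple of $n/d$. This overparametrization is necessary up to one logarithm: for a flat rank-one matrix and small weight decay, spurious local minima exist at every search rank below $cn/(d\log d)$. For Gaussian measurements, search rank $O(r_*/\eta)$ suffices within a factor $1+\eta$ of the exact convex phase transition, while spurious minima can occur at the interpolation threshold.

## 1. Introduction

Let $M_*\in\mathbb R^{d_1\times d_2}$ have rank $r_*\ge1$, compact SVD $U_*\Sigma V_*^\top$ and condition number $\kappa$. Put $d=\max(d_1,d_2)\ge2$. We observe $\mathcal A(M_*)+\xi\in\mathbb R^n$. For $\lambda>0$, the convex matrix LASSO and its factored form minimize

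$$F_\lambda(M)=\tfrac12\|\mathcal A(M-M_*)-\xi\|^2+\lambda\|M\|_*,$$

$$f_\lambda(U,V)=\tfrac12\|\mathcal A(UV^\top-M_*)-\xi\|^2+\tfrac\lambda2\big(\|U\|_F^2+\|V\|_F^2\big).$$

The factors have $r$ columns, and $r$ is called the *search rank*. Local search can only be expected to find a *second-order critical point* (SOCP), where $\nabla f_\lambda=0$ and $\nabla^2f_\lambda\succeq0$.

McRae and Zhang [1] ask whether the factored problem is fundamentally weaker than the convex one for statistical recovery. We show that, in the two basic random models, it is not.

Throughout, $\|X\|$ is the operator norm, $X_i$ is the $i$th row of $X$, and $\|X\|_{2,\infty}=\max_i\|X_i\|$. The letters $C,c$ denote positive absolute constants.

### 1.1 Previous results

**Matrix sensing.** The paper [1] proves that all SOCPs obey the convex error bound under a sharp restricted isometry property (RIP) of order $r+r_*$. For Gaussian measurements this requires $n\gtrsim rd$. Experiments in [1] show spurious minima appearing and then disappearing as $r$ grows, and explaining this is left open. McRae [2] treats sub-Gaussian rank-one measurements with $n\gtrsim rd\log d$, and explains why that method does not cover matrix completion. General dimension-counting results need $r\gtrsim\sqrt n$ and a perturbed objective [3].

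**Completion landscapes.** The known theorems [4, 5, 6] take $r=r_*$ and add a tuned penalty on the row norms of the factors. The best sample bound, due to Chen and Li [6] for positive semidefinite matrices, is

$$n\gtrsim d\max(\mu\kappa r_*\log d,\ \mu^2\kappa^2r_*^2),$$

where $\mu$ is the incoherence.

**Completion by other methods.** A specially initialized nonconvex algorithm succeeds with $n\gtrsim\mu r_*d\log d\,\log(2\mu r_*\kappa)$ [7]. Nuclear norm minimization was recently shown to succeed with $n\gtrsim\mu r_*d\log d$ [8, 9], matching the lower bound of [10]. With noise, the analysis of the convex LASSO in [11] requires $n\gtrsim\kappa^4\mu^2r_*^2d\log^3d$.

### 1.2 New results: matrix completion

Each entry belongs to $\Omega$ independently with probability $p$. The operator $\mathcal A=P_\Omega$ keeps these entries, and the noise is a matrix $E$ supported on $\Omega$. Assume

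$$\|U_*\|_{2,\infty}^2\le\mu r_*/d,\qquad \|V_*\|_{2,\infty}^2\le\mu r_*/d.$$

Measure the noise by

$$\mathsf e(E)=\|E\|+\sqrt{(\log d)/p}\,\big(\|EV_*\|_{2,\infty}+\|E^\top U_*\|_{2,\infty}\big).$$

**Theorem 1.** There is an absolute constant $C_0$ such that, if $p\ge C_0\mu r_*(\log d)/d$, then with probability at least $1-Cd^{-10}$ the following hold for every $r\ge16pd$.

**(a)** Every local minimizer of

$$\min\ \tfrac12(\|U\|_F^2+\|V\|_F^2)\quad\text{subject to}\quad P_\Omega(UV^\top)=P_\Omega(M_*)$$

is a global minimizer and satisfies $UV^\top=M_*$.

**(b)** Let $E$ be arbitrary, let $\lambda>0$ satisfy $\lambda\ge C_0\mathsf e(E)$, and put $h=\sqrt{r_*}\,\lambda/p$. At every SOCP of $f_\lambda$, the error $H=UV^\top-M_*$ satisfies

$$\frac1{\sqrt{d_1d_2}}\sum_{i,j}|H_{ij}|\le Ch.$$

For each integer $k\ge0$, one can delete at most $k$ rows and columns of $H$ so that the rest has Frobenius norm at most

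$$Ch\sqrt{1+\frac{r_*\log d}{p(k+1)}}.$$

In particular, when $E=0$, the error tends to zero as $\lambda\to0$, uniformly over all SOCPs.

**(c)** If also $p\ge C_0(\mu r_*)^2/d$, then in (b) we have $\|H\|_F\le Ch\sqrt{\mu r_*+\log d}$.

For square matrices, with $n=pd^2$, the factors thus need only $O(n)$ variables. At the optimal sample size the search rank is $O(\mu r_*\log d)$. The event in Theorem 1 depends only on the row and column spaces of $M_*$. The proof does not use [8, 9], and it gives their convex recovery theorem simultaneously for all matrices with these spaces. Part (b) also holds at approximate SOCPs (Section 4).

For independent $N(0,\sigma^2)$ noise, one may take $\lambda\asymp\sigma(\sqrt{pd}+\log d)$ with high probability. Indeed, $\|E\|\lesssim\sigma\sqrt{pd}$ by [12]. By the matrix Chernoff bound, the rows of $EV_*$ and $E^\top U_*$ are Gaussian given $\Omega$, with covariance at most $2p\sigma^2I$. For square matrices with $pd\ge\log^2d$, the mean absolute error per entry is then $O(\sigma\sqrt{r_*d/n})$, the parametric rate.

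The next theorem shows that the search rank must grow with the number of samples.

**Theorem 2.** Let $M_*$ be the $d\times d$ all-ones matrix, $E=0$ and $p\le1/2$. With probability at least $1-d^{-10}$, the following holds for every $1\le r\le c\,pd/\log d$. For all sufficiently small $\lambda>0$, the function $f_\lambda$ has a non-global local minimizer at which at least a quarter of the entries of $UV^\top$ are negative.

In particular, at $r=r_*$ a small weight decay cannot replace the row-norm penalty of [5].

### 1.3 New results: Gaussian measurements

Now let $\mathcal A$ have independent $N(0,1/n)$ entries. Let $n_*$ be the statistical dimension of the descent cone of the nuclear norm at $M_*$. This is the location of the sharp phase transition for nuclear norm minimization [13], and $n_*\le6r_*d$ [14].

**Theorem 3.**

**(a)** Let $0<\eta\le1$, $n\ge(1+\eta)n_*$ and $r\ge Cn/(\eta d)$. With probability at least $1-Ce^{-c\eta^2n}$, for all $\xi$ and all $\lambda>0$ with $\lambda\ge C\eta^{-1}\|\mathcal A^*\xi\|$, every SOCP satisfies

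$$\|UV^\top-M_*\|_F\le C\eta^{-2}\sqrt{r_*}\,\lambda .$$

**(b)** Let $r_*\le r\le2^k$, $d_1=2^k+r$, $d_2=2^k+1$, $n=r(d_1+d_2-r)$ and $\xi=0$. Almost surely, $f_\lambda$ has local minimizers whose products $UV^\top$ converge, as $\lambda\to0$, to a matrix different from $M_*$.

Together with [1], this accounts for the non-monotone behavior observed there. When $n\ge Cr_*d$, the landscape is benign for $r_*\le r\le cn/d$ and again for $r\ge Cn/d$. In between it can fail to be benign, however large $n/(r_*d)$ is.

**Scope.** For $\lambda>0$ we prove that all SOCPs are accurate, as in the recovery theorem of [1]. We do not prove that they are global minimizers. The negative results concern small $\lambda$. We leave open the logarithmic gap between Theorems 1 and 2, and the optimal untrimmed Frobenius error at the sample size of Theorem 1.

**Method.** When $r\gtrsim n/d$, many directions leave the measurements unchanged to first order. Testing the Hessian on these directions shows that every SOCP satisfies the convex optimality conditions up to a factor $1+O(n/(rd))$. We then show that convex recovery tolerates such a factor. For completion, this needs a new uniform sampling inequality.

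## 2. Two deterministic lemmas

For any matrix $H$, write

$$H_0=U_*^\top HV_*,\qquad H_\perp=(I-U_*U_*^\top)H(I-V_*V_*^\top),\qquad H_T=H-H_\perp .$$

The map $H\mapsto H_T$ is the orthogonal projection onto the tangent space $T$ at $M_*$.

Given $W=\binom UV$, put $H=UV^\top-M_*$ and

$$Y=\lambda^{-1}\mathcal A^*(\xi-\mathcal AH),\qquad S=\begin{pmatrix}I&-Y\\-Y^\top&I\end{pmatrix}.$$

Then $\nabla f_\lambda=\lambda SW$. At a critical point, $U=YV$ and $V=Y^\top U$, so $U^\top U=V^\top V$. The Hessian in direction $(\dot U,\dot V)$ is

$$\lambda\big(\|\dot U\|_F^2+\|\dot V\|_F^2-2\langle Y,\dot U\dot V^\top\rangle\big)+\|\mathcal A(\dot UV^\top+U\dot V^\top)\|^2. \tag{1}$$

Also, $f_\lambda(U,V)\ge F_\lambda(UV^\top)$, with equality when $U^\top U=V^\top V$. Hence a local minimizer of $F_\lambda$ among matrices of rank at most $r$ gives a local minimizer of $f_\lambda$.

The first lemma averages the Hessian over projected directions, an idea used for MaxCut-type programs in [15].

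**Lemma 4.** Let $\mathcal A=P_\Omega$, where every row and column contains at most $\Delta<r/2$ observed entries. If $\nabla^2f_\lambda(U,V)\succeq-\zeta\lambda I$, then

$$\|Y\|\le\frac{1+\zeta}{1-2\Delta/r}.$$

*Proof.* We may take $\Delta$ to be an integer. For each row $i$, choose an orthogonal projector $P_i$ on $\mathbb R^r$, of rank $r-\Delta$, that kills every $V_j$ with $(i,j)\in\Omega$. For each column $j$, choose $Q_j$ in the same way, killing every $U_i$ with $(i,j)\in\Omega$.

Let $x,z$ be unit vectors with $x^\top Yz=\|Y\|$. For $l=1,\dots,r$, take $\dot U_i=x_iP_ie_l$ and $\dot V_j=z_jQ_je_l$. The last term of (1) vanishes. Summing over $l$, with $\vartheta=\Delta/r$, gives

$$\sum_{i,j}Y_{ij}x_iz_j\langle P_i,Q_j\rangle\le(1+\zeta)\,r(1-\vartheta).$$

The matrices $\tilde P_i=P_i-(1-\vartheta)I$ and $\tilde Q_j=Q_j-(1-\vartheta)I$ have trace zero and squared Frobenius norm $r\vartheta(1-\vartheta)$. The left side therefore equals

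$$r(1-\vartheta)^2\|Y\|+\sum_{i,j}Y_{ij}\langle x_i\tilde P_i,z_j\tilde Q_j\rangle .$$

By Cauchy–Schwarz, the last sum is at least $-r\vartheta(1-\vartheta)\|Y\|$. Divide by $r(1-\vartheta)$. ∎

The second lemma replaces the subgradient inequality when $\|Y\|$ exceeds 1.

**Lemma 5.** Let $\mathcal A$ be arbitrary, $r\ge r_*$, and $\|Y\|\le1+\varepsilon$ with $0\le\varepsilon\le1$. Put

$$s=\tfrac12\big(\|(I-U_*U_*^\top)U\|_F^2+\|(I-V_*V_*^\top)V\|_F^2\big),$$

$$\mathcal E=\|\nabla f_\lambda\|_F\Big(\|W\|_F+\sqrt{2\|M_*\|_*}\Big).$$

Then $s\ge\|H_\perp\|_*$ and

$$\langle Y,H\rangle\ge\operatorname{tr}H_0-\varepsilon\|H_0\|_*+(1-\varepsilon)s-\mathcal E/\lambda .$$

*Proof.* The two matrices in the definition of $s$ are factors of $H_\perp$, which gives the first claim.

Let $K_\pm=(U_*^\top U\pm V_*^\top V)/\sqrt2$. Then $\|W\|_F^2=\|K_+\|_F^2+\|K_-\|_F^2+2s$, and

$$K_+K_+^\top-2\Sigma=H_0+H_0^\top+K_-K_-^\top. \tag{2}$$

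Write $K_+=(K_+K_+^\top)^{1/2}R$ with $RR^\top=I_{r_*}$. Set $W_*=\binom{U_*}{V_*}\Sigma^{1/2}R$ and $D=W_*-W$. Taking traces in (2) gives

$$\|W\|_F^2-\|W_*\|_F^2=2\big(\operatorname{tr}H_0+\|K_-\|_F^2+s\big).$$

The Powers–Størmer inequality [16] states that $\|A^{1/2}-B^{1/2}\|_F^2\le\|A-B\|_*$ for $A,B\succeq0$. With (2), it gives

$$\|D\|_F^2=\|(2\Sigma)^{1/2}-(K_+K_+^\top)^{1/2}\|_F^2+\|K_-\|_F^2+2s\le2\big(\|H_0\|_*+\|K_-\|_F^2+s\big).$$

Finally, $\langle SW,W\rangle=\|W\|_F^2-2\langle Y,UV^\top\rangle$, and likewise for $W_*$. Subtracting,

$$2\langle Y,H\rangle=\|W\|_F^2-\|W_*\|_F^2+\langle SD,D\rangle+2\langle SW,D\rangle .$$

Use $S\succeq-\varepsilon I$ and $|\langle SW,D\rangle|\le\mathcal E/\lambda$, and discard the term $(1-\varepsilon)\|K_-\|_F^2$. ∎

## 3. A uniform sampling inequality

A dual certificate controls $\operatorname{tr}H_0$. Lemma 5 requires control of $\|H_0\|_*$, which amounts to a certificate for $U_*OV_*^\top$ for all orthogonal $O$ at once. We obtain this by sample compression [17].

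The argument charges all scales to a single potential, as Burstein, Iosevich and Krause [18] do for Fourier sampling. The log-determinant potential is borrowed from online learning [19], and the use of row and column norms follows [20].

**Lemma 6 (compression).** Let $\mathcal K$ be a compact convex set and $(\varphi_e)$ a finite family of linear functionals. Let $\Psi$ be smooth and strictly convex on $\mathcal K$, with $\max\Psi-\min\Psi\le\Gamma$ and $\nabla^2\Psi[v,v]\ge\varphi_e(v)^2$ for all $e,v$. Let $\mathcal T$ be a finite set of integer powers of 2.

For each $x\in\mathcal K$ there are lists, one for each $t\in\mathcal T$, of $\ell_t$ triples $(e,\pm,t')$ with $t'\in\mathcal T$, such that:

- the list for $t$ determines, by a rule independent of $x$, a point $\hat x$ with $\max_e|\varphi_e(x-\hat x)|\le t$;
- $\sum_tt^2\ell_t\le3\Gamma$.

*Proof.* Maintain a convex set containing $x$, initially $\mathcal K$, and let $\hat x$ minimize $\Psi$ on it. Process the scales $t$ in decreasing order. While $\pm\varphi_e(x-\hat x)>t$ for some $e$ and some sign, record $(e,\pm,t)$, intersect the current set with $\{z:\pm\varphi_e(z-\hat x)\ge t\}$, and update $\hat x$.

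By first-order optimality of the old minimizer and the Hessian bound, each step raises the minimum by at least $t^2/2$. So if $n_t$ steps occur at scale $t$, then $\sum_tt^2n_t\le2\Gamma$.

The list for $t$ consists of all triples recorded up to the end of scale $t$. Replaying them recovers $\hat x$. Since $\ell_t=\sum_{t'\ge t}n_{t'}$, we get $\sum_tt^2\ell_t\le\frac43\cdot2\Gamma$. ∎

Put $L=\log d$ and fix $\nu\ge\mu r_*/d$. Define the norm

$$\Phi(H)=\min_{H=N+AV_*^\top+U_*B^\top}\Big(\|N\|_*+\sqrt\nu\sum_i\|A_i\|+\sqrt\nu\sum_j\|B_j\|\Big).$$

Its dual norm is

$$\Phi^*(Z)=\max\big(\|Z\|,\ \nu^{-1/2}\|ZV_*\|_{2,\infty},\ \nu^{-1/2}\|Z^\top U_*\|_{2,\infty}\big).$$

Let $\mathcal V$ be the disjoint union of the row and column indices.

**Proposition 7.** With probability at least $1-d^{-11}$, every $H\ne0$ admits positive weights $(w_a)_{a\in\mathcal V}$ with $\sum_aw_a\le16\Phi(H)$ such that, for all $\tau>0$,

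$$\sum_{i,j}\frac{H_{ij}^2}{\max(w_i,w_j,\tau)}\le\frac Cp\Big(\frac{\|P_\Omega H\|_F^2}{\tau}+L\,\Phi(H)\Big). \tag{3}$$

The constant $C$ does not depend on $\nu$.

*Proof.* **Weights.** By homogeneity, assume $\Phi(H)=d$. Take an optimal decomposition, and write $N=FG^\top$ with $\|F\|_F^2=\|G\|_F^2=\|N\|_*$. Let $w_i$ be the least power of 4 that is at least $1+\|F_i\|^2+\sqrt\nu\|A_i\|$. Define $w_j$ in the same way from $G_j$ and $B_j$. Then

$$\sum_aw_a\le16d,\qquad |H_{ij}|\le3\max(w_i,w_j)\le48d .$$

For $\tau\ge d^3$, the left side of (3) is at most $Cd$, so (3) holds. For $\tau\le1$, the left side does not depend on $\tau$. By rounding, it therefore suffices to treat powers of 4 in $[1,d^3]$.

Put $w_{ij}=\max(w_i,w_j,\tau)$ and $K_{ij}=H_{ij}/\sqrt{w_{ij}}$, so that $|K_{ij}|\le12\sqrt d$. Let $\mathcal T$ be the set of powers of 2 in $[1/d,12\sqrt d]$.

**Compression.** Apply Lemma 6 to each of the following instances.

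1. For each power of four $\omega\in[1,16d]$, let $\mathcal V_\omega=\{a:w_a\ge\omega\}$. Let $\mathcal K$ consist of the positive semidefinite matrices $X$ indexed by $\mathcal V_\omega$ with diagonal entries at most 1. The target is the Gram matrix of the vectors $F_i/\sqrt{w_i}$ and $G_j/\sqrt{w_j}$. Take $\varphi_{ij}(X)=\sqrt\omega X_{ij}$ and $\Psi(X)=-4\omega\log\det(I+X)$. Then
$$\nabla^2\Psi[Z,Z]=4\omega\|(I+X)^{-1/2}Z(I+X)^{-1/2}\|_F^2\ge\frac{4\omega Z_{ij}^2}{(1+X_{ii})(1+X_{jj})}\ge\omega Z_{ij}^2 .$$
Since $0\le\log\det(I+X)\le\operatorname{tr}X$, we may take $\Gamma=4\omega|\mathcal V_\omega|$.

2. For each row $i$, let $\mathcal K$ be the ball of radius $\sqrt{w_i}$ in $\mathbb R^{r_*}$, with target $\sqrt{\nu/w_i}\,A_i$. Take $\varphi_j(z)=\langle z,(V_*)_j\rangle/\sqrt\nu$, $\Psi(z)=\|z\|^2/2$ and $\Gamma=w_i/2$.

3. For each column $j$, do the same with $B_j$ and $U_*$.

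The values of $\Gamma$ sum to at most $C\sum_aw_a\le Cd$.

For each $t\in\mathcal T$, form a word containing the following letters:

- the numbers $t$ and $\tau$;
- all pairs $(a,w_a)$ with $w_a>t^2$;
- the scale-$t$ lists of all instances whose weight ($\omega$, $w_i$ or $w_j$) exceeds $t^2$, with each triple tagged by its instance.

The letters come from a fixed alphabet of size at most $d^{C_1}$. The word lengths $m_t$ satisfy

$$\sum_tt^2m_t\le2\sum_tt^2+\sum_a\sum_{t^2<w_a}t^2+3\sum\Gamma\le Cd. \tag{4}$$

**Decoding.** We claim that the word determines a matrix $K^t$ with $\max_{i,j}|K_{ij}-K^t_{ij}|\le3t$. Note first that it determines $\mathcal K$, $\Psi$ and the functionals of every instance of weight greater than $t^2$.

The contribution of $N$ to $K_{ij}$ is $\sqrt{\max(w_i,w_j)/w_{ij}}$ times the value of $\varphi_{ij}$ at the target of the instance $\omega=\min(w_i,w_j)$. If $\omega\le t^2$, this contribution has size at most $t$, and we replace it by zero. Otherwise the word gives the prefactor, which is at most 1, and gives the value to within $t$.

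The contribution of $AV_*^\top$ is $\sqrt{w_i/w_{ij}}$ times the value of $\varphi_j$ at the target of instance $i$. If $w_i\le t^2$, it has size at most $t$. Otherwise the word determines $w_{ij}$, because $w_j$ is either listed or smaller than $w_i$, and so gives the contribution to within $t$. The term $U_*B^\top$ is symmetric. This proves the claim.

Consequently, the word determines the set $S_t=\{(i,j):|K^t_{ij}|\ge4t\}$, and

$$\{|K_{ij}|\ge7t\}\subseteq S_t\subseteq\{|K_{ij}|\ge t\}. \tag{5}$$

The decoding rule depends on neither $H$ nor $\Omega$.

**Union bound.** For a fixed set $Q$ of entries, $\mathbb Ee^{-|Q\cap\Omega|}\le e^{-p|Q|/2}$. By Markov's inequality,

$$\Pr\big(p|Q|/2>|Q\cap\Omega|+u\big)\le e^{-u}.$$

Apply this to the set decoded from each word of each length $m\ge1$, with $u=(C_1+12)mL$. The total failure probability is at most $\sum_{m\ge1}d^{-12m}\le d^{-11}$. Outside this event, for all $H,\tau,t$,

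$$|S_t|\le\frac2p\big(|S_t\cap\Omega|+Cm_tL\big).$$

If $|K_{ij}|\ge14/d$, some $t\in\mathcal T$ satisfies $7t\le|K_{ij}|<14t$. So (5) gives

$$\|K\|_F^2\le196+196\sum_tt^2|S_t|,\qquad \sum_tt^2|S_t\cap\Omega|\le\tfrac43\|P_\Omega K\|_F^2 .$$

With (4), we obtain $\|K\|_F^2\le(C/p)(\|P_\Omega K\|_F^2+Ld)$. Since $w_{ij}\ge\tau$, this implies (3). ∎

Let $\|Z\|_{\rm rc}$ be the largest Euclidean norm of a row or column of $Z$. Then

$$\sum_{i,j}Z_{ij}^2\max(w_i,w_j,\tau)\le\tau\|Z\|_F^2+16\Phi(H)\|Z\|_{\rm rc}^2 .$$

Combine this with (3) by Cauchy–Schwarz and optimize over $\tau$. On the event of Proposition 7, for all $Z$ and $H$,

$$|\langle Z,H\rangle|\le\frac C{\sqrt p}\Big(\|Z\|_F\|P_\Omega H\|_F+\sqrt L\,\|Z\|_{\rm rc}\Phi(H)\Big). \tag{6}$$

**Corollary 8.** There is an absolute $c_0>0$ such that, if $\nu=c_0p/L\ge\mu r_*/d$, then on this event every $H$ satisfies

$$\|H_0\|_*\le\Phi(H_T)\le C\sqrt{r_*/p}\,\|P_\Omega H\|_F+\tfrac1{14}\|H_\perp\|_* .$$

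*Proof.* The first inequality holds because $\Phi^*(U_*OV_*^\top)\le1$ for every orthogonal $O$.

Suppose $\Phi^*(Z)\le1$. The formula $Z_T=ZV_*V_*^\top+U_*U_*^\top Z(I-V_*V_*^\top)$ shows that the rows of $Z_T$ have norm at most $2\sqrt\nu$. By symmetry, so do its columns. It also shows that $\|Z_T\|_F\le\sqrt{2r_*}$. Apply (6) to $\langle Z_T,H\rangle=\langle Z,H_T\rangle$ and maximize over $Z$:

$$\Phi(H_T)\le C\sqrt{r_*/p}\,\|P_\Omega H\|_F+C\sqrt{c_0}\,\big(\Phi(H_T)+\|H_\perp\|_*\big).$$

Choose $c_0$ with $C\sqrt{c_0}\le1/15$ and rearrange. ∎

## 4. Proof of Theorem 1

Take $\nu=c_0p/L$. If $C_0$ is large, Corollary 8 applies, $r\ge r_*$, and $\Phi^*(E)\le\lambda/4$. By the Chernoff bound, with probability at least $1-d^{-10}$, every row and column has at most $2pd$ observed entries.

Consider any point with $\nabla^2f_\lambda\succeq-(\lambda/8)I$. Lemma 4 gives $\|Y\|\le\frac98\cdot\frac43=\frac32$. Since $\lambda Y=E-P_\Omega H$, Lemma 5 gives

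$$\|P_\Omega H\|_F^2+\tfrac\lambda2s\le\tfrac32\lambda\|H_0\|_*+\langle E,H\rangle+\mathcal E .$$

Moreover, $\langle E,H\rangle\le\frac\lambda4(\Phi(H_T)+s)$. By Corollary 8,

$$\|P_\Omega H\|_F^2+\tfrac\lambda4s\le\tfrac74\lambda\Phi(H_T)+\mathcal E\le C\sqrt p\,h\,\|P_\Omega H\|_F+\tfrac\lambda8s+\mathcal E .$$

Therefore

$$\|P_\Omega H\|_F^2+\lambda s\le C(ph^2+\mathcal E). \tag{7}$$

**Part (b).** At an SOCP, $\mathcal E=0$. More generally, it is enough that $\mathcal E\le ph^2$ and $\nabla^2f_\lambda\succeq-(\lambda/8)I$. Then (7) and Corollary 8 give

$$\|P_\Omega H\|_F\le C\sqrt p\,h,\qquad s+\Phi(H)\le C\sqrt{r_*}\,h. \tag{8}$$

Apply (6) with $Z_{ij}=\operatorname{sign}H_{ij}$ to get

$$\sum_{i,j}|H_{ij}|\le Ch\Big(\sqrt{d_1d_2}+\sqrt{dr_*L/p}\Big).$$

Since $r_*/\min(d_1,d_2)\le\mu r_*/d\le p/L$, the second square root is at most the first. This proves the first bound.

Next, delete the $k$ indices of largest weight in Proposition 7. The remaining weights are at most $\tau=16\Phi(H)/(k+1)$. With this $\tau$, (3) and (8) give the second bound.

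**Part (a).** Take $E=0$. Let $\bar W=(\bar U,\bar V)$ minimize the constrained problem within a closed ball centered at $\bar W$. Let $W_\lambda$ minimize $f_\lambda(W)+\lambda\|W-\bar W\|_F^4$ over that ball, and let $H_\lambda$ be its error matrix. Comparison with $\bar W$ gives

$$\tfrac1{2\lambda}\|P_\Omega H_\lambda\|_F^2+\tfrac12\|W_\lambda\|_F^2+\|W_\lambda-\bar W\|_F^4\le\tfrac12\|\bar W\|_F^2 .$$

So every limit point of $W_\lambda$ as $\lambda\to0$ is feasible, and hence equals $\bar W$.

For small $\lambda$, the point $W_\lambda$ is therefore interior to the ball, with $\nabla f_\lambda=o(\lambda)$ and $\nabla^2f_\lambda\succeq-o(\lambda)I$. By (7), $P_\Omega H_\lambda\to0$ and $s\to0$. Corollary 8 gives $H_\lambda\to0$, so $\bar U\bar V^\top=M_*$.

Stationarity along the feasible curves $(\bar Ue^{tB},\bar Ve^{-tB^\top})$ gives $\bar U^\top\bar U=\bar V^\top\bar V$. Thus every local minimizer has value $\|M_*\|_*$. A global minimizer exists, so all local minimizers are global.

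**Part (c).** Let $\mathbf 1_\Omega$ be the indicator matrix of $\Omega$. With probability at least $1-Cd^{-10}$, three standard facts hold:

- $\|P_\Omega Z\|_F^2\ge\frac p2\|Z\|_F^2$ for all $Z\in T$ [21];
- $\|\mathbf 1_\Omega-p\mathbf 1\mathbf 1^\top\|\le C\sqrt{pd}$ [12];
- for every $k$, any $k$ rows and $k$ columns share at most $C(pk^2+kL)$ observed entries (Chernoff and a union bound).

Put $P=U_*U_*^\top$, $F=(I-P)U$ and $G=(I-V_*V_*^\top)V$, so that $H_\perp=FG^\top$. Let $\alpha_i=\|F_i\|^2$ and $\beta_j=\|G_j\|^2$. By (8), $\|\alpha\|_1+\|\beta\|_1=2s\le Cr_*\lambda/p$.

Let $Z=YH^\top$. The identity $U=YV$ gives

$$FF^\top=(I-P)Z(I-P)=Z-PZ-(I-P)ZP .$$

Here $Z_{ii}=\langle Y_i,E_i-\lambda Y_i\rangle\le\|E\|^2/(4\lambda)\le\lambda$. Split $\alpha=\alpha'+\alpha''$ with $\alpha_i'=\min(\alpha_i,\lambda)$. Taking diagonals in the last display and using $\|Pe_i\|^2\le\mu r_*/d$, we get

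$$\|\alpha''\|_2\le2\sqrt{\mu r_*/d}\,\|Z\|_F\le3\sqrt{\mu r_*/d}\,\|H\|_F .$$

Also $\|\alpha'\|_2^2\le\lambda\|\alpha\|_1\le Cph^2$. The same bounds hold for $\beta$.

The vectors $\alpha'/\lambda$ and $\beta'/\lambda$ are convex combinations of indicators of sets of size at most $Cr_*/p$. Use the third fact for $\alpha'^\top\mathbf 1_\Omega\beta'$, and the second fact for the other three terms of $\alpha^\top\mathbf 1_\Omega\beta$. This gives

$$\frac{\|P_\Omega H_\perp\|_F^2}p\le\frac{\alpha^\top\mathbf 1_\Omega\beta}p\le C\Big((r_*+L)h^2+\sqrt{\mu r_*}\,h\|H\|_F+\frac{\mu r_*}{\sqrt{pd}}\|H\|_F^2\Big).$$

By the first fact, $\|H\|_F\le s+\sqrt{2/p}\,(\|P_\Omega H\|_F+\|P_\Omega H_\perp\|_F)$. Substitute (8) and the last display. For large $C_0$ the quadratic term is absorbed, and we obtain $\|H\|_F^2\le C(\mu r_*+L)h^2$. ∎

## 5. Proof of Theorem 2

We spend all $r$ dimensions on large negative values in unobserved rectangles. This creates a local minimum at infinity, which weight decay moves to a finite point. Fix $r$.

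### Step 1: the blocks

Let $m$ be the least integer with $q:=(1-p)^m\le1/(4r)$. Then $m\ge2$, $q>1/(8r)$, and $m\le CL/p\le Cc\,d/r$. For small $c$, we can choose disjoint row sets $I_1,\dots,I_r$ of size $m$ whose complement $I_0$ has size at least $d/2\ge m$.

Say that a column *misses* $I_k$ if it has no observed entry in those rows. Let $J_0$ be the set of columns that miss none of $I_1,\dots,I_r$. For $l\ge1$, let $J_l$ be the set of columns that miss $I_l$ and no other of these sets. Put $J=J_0\cup\dots\cup J_r$. A column lies in $J_0$ with probability at least $3/4$, and in each other $J_l$ with probability at least $3/(32r)$.

We claim that, with probability at least $1-d^{-11}$, we have $|J_0|\ge d/2$ and

$$\text{the bipartite graph }\Omega\cap(I_k\times J_l)\text{ is connected for all }k\ne l\text{ in }\{0,\dots,r\}. \tag{9}$$

The size bound follows from Chernoff's inequality. Some column misses $I_0$ with probability at most $de^{-pd/2}$. Outside that event, every column of $J_l$ has a neighbor in $I_k$, so it suffices to connect each pair of rows of $I_k$.

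Fix an $m$-element set $I\subseteq I_k$ containing the pair. Let $S\subset I$ have size $u$, with $1\le u\le m/2$. Independently for each column, the probability of lying in $J_l$ and having neighbors in both $S$ and $I\setminus S$ is at least

$$\frac3{32r}\big(1-(1-p)^u\big)(1-\sqrt q)\ge\frac{\min(1,pu)}{50r}.$$

The probability that some such cut is crossed by no column is thus at most

$$\sum_{u\ge1}d^ue^{-pdu/(50r)}+2^me^{-d/(50r)}\le d^{-20}$$

when $c$ is small. A union bound over $k,l$ and the pairs of rows proves the claim. A further union bound handles all $r$.

### Step 2: coordinates at infinity

Choose pivots $i_k\in I_k$ and $j_k\in J_k$ for $1\le k\le r$. Consider parameters $\theta=(t_k,x_k,a_k,y_k,b_k)_{k=1}^r$ subject to the following conditions:

- $t_k\ge0$;
- $x_k,a_k\in\mathbb R^d$ are supported on $I_k$ and on its complement, respectively;
- $y_k,b_k\in\mathbb R^J$ are supported on $J_k$ and on its complement, respectively;
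- $x_k(i_k)=y_k(j_k)=1$, and $a_k(i_l)=0$ for all $l$.

When all $t_k>0$, define

$$M(\theta)=\sum_k(x_k-t_ka_k)(b_k-y_k/t_k)^\top\in\mathbb R^{d\times J}.$$

Suppose $M$ has rank at most $r$, and its pivot matrix $(M_{i_kj_l})$ is invertible with negative diagonal. Then the restriction $M_J$ to the columns in $J$ equals $M(\theta)$ for a unique $\theta$, which depends continuously on $M$. Indeed, $t_k=-1/M_{i_kj_k}$, the right factors are the pivot rows, and the left factors express each row in terms of the pivot rows.

The rectangles $I_k\times J_k$, $k\ge1$, are unobserved. Hence the squared loss on the columns in $J$ is

$$\ell(\theta)=\frac12\sum_{(i,j)\in\Omega,\ j\in J}\Big(\sum_k\big(x_kb_k^\top+a_ky_k^\top-t_ka_kb_k^\top\big)_{ij}-1\Big)^2 .$$

This is a polynomial, so it is also defined when some $t_k$ vanish.

Let $\theta_0$ be given by

$$t_k=0,\quad x_k=\mathbf 1_{I_k},\quad a_k=\mathbf 1_{I_0},\quad y_k=\mathbf 1_{J_k},\quad b_k=\mathbf 1_{J\setminus J_k}.$$

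It predicts 0 on $I_0\times J_0$ and fits every other observed entry in the columns $J$. So $\ell(\theta_0)=\ell_0:=\frac12|\Omega\cap(I_0\times J_0)|>0$.

Let $\mathcal B$ be the compact set of parameters with $\|\theta-\theta_0\|_\infty\le1/(4r)$. We show that $\theta_0$ is the unique minimizer of $\ell$ on $\mathcal B$.

On $I_0\times J_0$ the prediction is $-\sum_kt_ka_k(i)b_k(j)$, which is negative unless all $t_k=0$. Hence $\ell\ge\ell_0$. Equality forces $t=0$ and an exact fit elsewhere. That is, for distinct $k,l\ge1$ and observed $(i,j)$,

$$x_k(i)b_k(j)=1\ \text{ on }I_k\times J_0,\qquad a_l(i)y_l(j)=1\ \text{ on }I_0\times J_l,$$

$$x_k(i)b_k(j)+a_l(i)y_l(j)=1\ \text{ on }I_k\times J_l .$$

By (9) and the pivot normalization, every variable in the first two families equals 1. The third family becomes $b_k(j)+a_l(i)=1$. By (9) and $a_l(i_k)=0$, we get $a_l=0$ on $I_k$ and $b_k=1$ on $J_l$. Thus $\theta=\theta_0$.

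By compactness, there is $\gamma>0$ such that

$$\ell(\theta)\ge\ell_0+\gamma\quad\text{whenever}\quad\|\theta-\theta_0\|_\infty=1/(4r). \tag{10}$$

### Step 3: a finite local minimum

Let $\mathcal M$ be the set of $d\times d$ matrices of rank at most $r$ with $M_J=M(\theta)$ for some $\theta\in\mathcal B$ having all $t_k>0$. Their pivot matrices are strictly diagonally dominant with negative diagonal. The set $\mathcal M$ is closed, because $t_k=-1/M_{i_kj_k}$ stays away from zero along a convergent sequence. So the coercive function $F_\lambda$ has a minimizer $M_\lambda$ on $\mathcal M$.

For a competitor, take $\theta_0$ and replace every $t_k$ by a small $t>0$. Each column outside $J$ misses some $I_k$, and we fill it with a copy of column $j_k$. That column equals $1+O(rt)$ outside $I_k$. The resulting matrix lies in $\mathcal M$, and its squared loss tends to $\ell_0$ as $t\to0$. Fixing a small $t$, we get $F_\lambda(M_\lambda)<\ell_0+\gamma$ for all small $\lambda$.

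By (10), the parameters of $M_\lambda$ satisfy $\|\theta-\theta_0\|_\infty<1/(4r)$. Hence all nearby matrices of rank at most $r$ lie in $\mathcal M$, and $M_\lambda$ gives a local minimizer of $f_\lambda$. It is negative on $I_0\times J_0$, which contains at least $d^2/4$ entries. It is not global, since $F_\lambda(M_\lambda)\ge\ell_0>\lambda d=F_\lambda(M_*)$ for small $\lambda$. ∎

## 6. Gaussian measurements

We use Gordon's inequalities [22]. For a subset of the unit sphere with Gaussian width $w$, each of the bounds

$$\sqrt n\,\sup\|\mathcal AX\|\le\sqrt n+w+u,\qquad\sqrt n\,\inf\|\mathcal AX\|\ge\sqrt{n-1}-w-u$$

holds with probability at least $1-e^{-u^2/2}$. Unit matrices of rank at most $j$ have width at most $2\sqrt{jd}$. The unit vectors of a convex cone have width at most the square root of its statistical dimension [13].

The following lemma replaces Lemma 4.

**Lemma 9.** Let $n\ge d$ and $r\ge100n/d$. With probability at least $1-3e^{-n/2}$, for all $\xi$ and all $\lambda>0$, every SOCP satisfies $\|Y\|\le1+1600n/(rd)$.

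*Proof.* Assume $d=d_1\ge d_2$. Let $x,z$ be unit vectors with $x^\top Yz=\|Y\|$. If $U^\top U=V^\top V$ has a unit null vector $v$, then (1) in direction $(xv^\top,zv^\top)$ gives $\|Y\|\le1$. We may therefore assume that $r\le d_2$ and that the factors have full rank.

Put $k=50$, $m=r-k\ge r/2$ and $\Lambda=\sqrt{md/n}$. Note that $md\ge kn$. With probability at least $1-2e^{-n/2}$,

$$\|\mathcal AX\|\le5\|X\|_F\ \text{ if }\operatorname{rank}X\le2,\qquad\|\mathcal AX\|\le4\Lambda\|X\|_F\ \text{ if }\operatorname{rank}X\le m. \tag{11}$$

For $P\in\mathbb R^{d_2\times m}$, define $J_P:\mathbb R^{d\times m}\to\mathbb R^n$ by $J_PD=\mathcal A(DP^\top)$. For $Q=(q_1,\dots,q_k)\in\mathbb R^{n\times k}$, put

$$g(Q,P)=\Big(\sum_l\|J_P^*q_l\|_F^2\Big)^{1/2}.$$

This is the norm of a bilinear expression in $(Q,P)$. By (11), $g(Q,P)\le4\Lambda\sqrt k\,\|Q\|\|P\|$.

For fixed $Q,P$ with orthonormal columns, $ng^2$ is $\chi^2$ with $kmd$ degrees of freedom. So $g\ge\Lambda\sqrt k/2$ except with probability $e^{-0.3kmd}$. Take $1/32$-nets, in operator norm, of the two sets of matrices with orthonormal columns. They give at most $65^{nk+md}\le65^{2md}$ pairs. Outside a further event of probability $e^{-n}$, we therefore have

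$$g(Q,P)\ge\Lambda\sqrt k\,\big(\tfrac12-\tfrac8{32}\big)=\Lambda\sqrt k/4$$

for all $Q,P$ with orthonormal columns. Consequently, for every such $P$, the matrix $J_PJ_P^*$ has fewer than $k$ eigenvalues below $\Lambda^2/16$.

Rotate the factors so that $U^\top U=V^\top V=\operatorname{diag}(\sigma_1^2,\dots,\sigma_r^2)$ with $\sigma_1\ge\dots\ge\sigma_r>0$. Let $P$ consist of the first $m$ columns of $V$, normalized. For $v\in\mathbb R^r$ supported on the last $k$ coordinates, put $B_v=x(Vv)^\top+(Uv)z^\top$.

By counting dimensions, there is such a unit vector $v$ for which $\mathcal AB_v$ is orthogonal to all eigenvectors of $J_PJ_P^*$ with eigenvalue below $\Lambda^2/16$. By (11), $\|\mathcal AB_v\|\le10\sigma_m$. Hence $\mathcal AB_v=J_PD'$ for some $D'$ with $\|D'\|_F\le40\sigma_m/\Lambda$.

Let $D=[\,D'\operatorname{diag}(\sigma_1,\dots,\sigma_m)^{-1},\ 0\,]$. Then $DV^\top=D'P^\top$, $Dv=0$ and $\|D\|_F\le40/\Lambda$. Take $\dot U=xv^\top-D$ and $\dot V=zv^\top$. The last term of (1) vanishes and $\dot U\dot V^\top=xz^\top$. Thus

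$$2\|Y\|\le2+\|D\|_F^2\le2+3200n/(rd).\qquad∎$$

### Proof of Theorem 3(a)

The directional derivative of the nuclear norm at $M_*$ is $\psi(X)=\operatorname{tr}X_0+\|X_\perp\|_*$, and the closed descent cone is $\{\psi\le0\}$. This cone contains a half-space of $T$, so $n_*\ge\dim T-\frac12$. Hence $n\ge\dim T\ge r_*d$, and $r\ge r_*$.

We may assume $n\ge16/\eta$, since otherwise the probability bound is vacuous. Put $\varepsilon=\eta/500$. Apply Gordon's inequalities, using $1-(1+\eta)^{-1/2}\ge\eta/4$, together with Lemma 9. With the stated probability,

$$\|\mathcal AX\|\ge\tfrac\eta8\|X\|_F\ \text{ whenever }\psi(X)\le0,\qquad\|\mathcal A(U_*V_*^\top)\|\le2\sqrt{r_*},$$

and every SOCP has $\|Y\|\le1+\varepsilon$. By hypothesis, $\|\mathcal A^*\xi\|\le\varepsilon\lambda$.

Fix an SOCP and put $\rho=\sqrt{r_*}\|H\|_F$. Then $\|H_0\|_*\le\rho$, $\psi(H)\ge-\rho$, and $\|H\|_*\le\psi(H)+3\rho$. Lemma 5 gives $\langle Y,H\rangle\ge(1-\varepsilon)\psi(H)-2\varepsilon\rho$. Since $\lambda\langle Y,H\rangle=\langle\mathcal A^*\xi,H\rangle-\|\mathcal AH\|^2$, we obtain

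$$\|\mathcal AH\|^2+(1-2\varepsilon)\lambda\psi(H)\le5\varepsilon\lambda\rho .$$

It follows that $\psi(H)\le10\varepsilon\rho$ and $\|\mathcal AH\|^2\le2\lambda\rho$.

The matrix $H-10\varepsilon(\rho/r_*)U_*V_*^\top$ therefore lies in the descent cone, so

$$\|\mathcal AH\|\ge\Big(\frac\eta8(1-10\varepsilon)-20\varepsilon\Big)\|H\|_F\ge\frac\eta{16}\|H\|_F .$$

Combining the two bounds on $\|\mathcal AH\|$ gives $\|H\|_F\le512\eta^{-2}\sqrt{r_*}\lambda$. ∎

### Proof of Theorem 3(b)

We use a parity argument, in the spirit of the injectivity results [23, 24]. Put $a=d_1-r=2^k$ and $b=d_2-r=2^k+1-r$. The variety of complex $(a+j)\times(b+j)$ matrices of rank at most $j$ has degree

$$D(j)=\prod_{i=0}^{j-1}\frac{i!\,(a+b+i)!}{(a+i)!\,(b+i)!}$$

by [25, Example 19.10]. Let $\mathcal D$ be this variety for $j=r$. It has dimension $n$. Near $M_*$, taking a Schur complement identifies $\mathcal D$ with the product of a smooth space and the corresponding cone for $j=r-r_*$. So $\mathcal D$ has multiplicity $D(r-r_*)$ at $M_*$.

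A generic affine space of codimension $n$ through $M_*$ does not meet $\mathcal D$ at infinity. It meets $\mathcal D$ at $M_*$ with this multiplicity and, by Bertini's theorem, transversally elsewhere; see [26, Chapter 5]. The exceptional spaces lie in a proper algebraic set. Hence, almost surely, the equation $\mathcal AM=\mathcal AM_*$ has exactly $D(r)-D(r-r_*)$ solutions in $\mathcal D\setminus\{M_*\}$.

Let $s_2$ denote the binary digit sum. By Legendre's formula, the $i$th factor of $D(r)$ has 2-adic valuation

$$s_2(a+i)-s_2(i)+s_2(b+i)-s_2(a+b+i).$$

This is 0 for $i\le r-2$, because then $i$ and $b+i$ are less than $2^k$. It is 1 for $i=r-1$, because then $b+i=2^k$. So $D(r)$ is even and $D(r-r_*)$ is odd.

The number of other solutions is therefore odd. Complex conjugation fixes one of them, a real matrix $M'\ne M_*$.

Take a closed ball around $M'$ containing no other solution. Minimizers of $F_\lambda$ over the matrices of rank at most $r$ in this ball converge to $M'$ as $\lambda\to0$. They are eventually interior to the ball, and so give local minimizers of $f_\lambda$. ∎
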